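\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{The Baker--Gammel--Wills Conjecture over Non-Archimedean Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker, Gammel and Wills conjectured that a function meromorphic in a disc is, away from its poles, the locally uniform limit of a subsequence of its diagonal Pad\'e approximants. Over $\CC$ this is false. We prove that it is true over every complete non-archimedean field. We also settle the question on an arbitrary connected affinoid $X\subseteq\PP$. Finitely many subsequences, each converging uniformly on a piece of $X$, always suffice. The least number of subsequences which works for all functions on $X$ is the largest number of holes of $X$ whose closed discs are pairwise disjoint.
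\end{abstract}

\section{Introduction}
Let $f$ be a power series in $z^{-1}$ with coefficients in a field. For every $n\geq0$ there are polynomials $P$ and $Q\neq0$ with
\begin{equation}\label{eq:pade}
\deg Q\leq n,\qquad Qf-P=O\left(z^{-n-1}\right).
\end{equation}
The quotient $\pi_n=P/Q$ is unique, and depends only on the first $2n+1$ coefficients of $f$. It is called the $n$-th \emph{diagonal Pad\'e approximant} of $f$. We expand at infinity throughout. The substitution $z\mapsto1/z$ turns $\pi_n$ into the usual approximant $[n/n]$ at the origin, and turns
\[
\Omega_R=\{z : |z|>R\}\cup\{\infty\}
\]
into a disc about the origin, or into the whole plane when $R=0$.

The approximants can have poles at points where $f$ is regular. Because of these spurious poles the full sequence $(\pi_n)$ may diverge, even for an entire function of $1/z$ \cite{W}. In 1961 Baker, Gammel and Wills \cite{BGW} suggested that passing to a subsequence is always enough. The usual form of their conjecture is:
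\begin{conj}\label{conj:BGW}
If $f$ is meromorphic on $\Omega_R$ and regular at $\infty$, then a subsequence of $(\pi_n)$ converges to $f$ locally uniformly on $\Omega_R$ minus the poles of $f$.
\end{conj}
Over the complex numbers, it was refuted some forty years later by Lubinsky \cite{L03}, and then by Buslaev \cite{Bu} with a holomorphic function:
\begin{thm}
There is an algebraic function, holomorphic on $\Omega_1\subseteq\PP(\CC)$, for which Conjecture~\ref{conj:BGW} fails.
\end{thm}
See \cite{L14} for the history and for positive results in special cases. Our subject is the same question for coefficients in a non-archimedean field.

\subsection{Patchwork Convergence and General Domains}
In response to the counterexamples, Baker \cite{Ba} proposed the \emph{patchwork conjecture}. It asks, for a function meromorphic on a closed disc, for finitely many subsequences such that at each point of the disc at least one of them converges to the function.

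Both questions make sense on domains other than discs, but over $\CC$ nothing of the kind holds in that generality. The approximants of an algebraic function converge in capacity to one particular branch, determined by an extremal problem \cite{S}. For instance, those of $(z^2-1)^{-1/2}$ converge off $[-1,1]$ to the branch which is holomorphic there. The same germ continues to the complement of a semicircle with endpoints $\pm1$, and on the enclosed half disc every subsequence has the wrong limit.

\subsection{The Non-Archimedean Setting}\label{subsec:setting}
Let $K$ be a field which is complete with respect to a non-trivial non-archimedean absolute value, such as $\mathbb{Q}_p$ or $\mathbb{F}_q((1/t))$. Extending $K$ does not change $\pi_n$, so we assume that $K$ is algebraically closed. Its residue field $\widetilde K$ is then infinite, and $|K^\times|$ is divisible. We write $\PP=K\cup\{\infty\}$.

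For $a\in K$ and $r\in|K^\times|$, the \emph{open disc} $D=D(a,r)$ and the corresponding \emph{closed disc} $D^+$ are
\[
D=\{z : |z-a|<r\},\qquad D^+=\{z : |z-a|\leq r\}.
\]
Two discs are either disjoint or contained in one another. The closed disc $D^+$ is a disjoint union of infinitely many open discs of radius $r$, its \emph{residue classes}.

The role of a closed domain containing $\infty$ is played by a \emph{connected affinoid}
\begin{equation}\label{eq:affinoid}
X=\PP\setminus\left(D_1\cup\cdots\cup D_h\right),
\end{equation}
where $h\geq1$ and the open discs $D_i=D(a_i,r_i)$, called the \emph{holes} of $X$, are pairwise disjoint. A function is \emph{holomorphic} on $X$ if it is a uniform limit of rational functions without poles in $X$. It is \emph{meromorphic} on $X$ if it is the sum of a holomorphic function and a rational function. A function is meromorphic on $\Omega_R$ if it is meromorphic on
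\[
X_r=\PP\setminus D(0,r)
\]
for all $r>R$ in $|K^\times|$. All our functions are assumed to be regular at $\infty$, and are identified with their expansions there.

For $Z\subseteq\PP$ and $\delta\in|K^\times|$, let $Z(\delta)$ be obtained from $Z$ by removing the discs $D(p,\delta)$ about the poles $p\in Z$ of $f$. A sequence converges to $f$ \emph{uniformly away from the poles} on $Z$ if it converges uniformly on every $Z(\delta)$.

\subsection{Earlier Work in the Non-Archimedean Case}
Holomorphic functions on affinoids are Krasner's analytic elements. Their theory is presented in \cite{E,FP}, and their Hankel determinants are estimated in the proof of the rationality criterion of Bertrandias \cite[Chapter 5]{A}.

One special case of Conjecture~\ref{conj:BGW} follows from the theory of reduction of continued fractions (see \cite{vdP}). Suppose that the coefficients of $f$ have absolute value at most $1$, and that the reduction of $f$ is not rational. Then infinitely many Hankel determinants of $f$ are units. The corresponding monic denominators have integral coefficients, so these approximants converge on $\Omega_1$. The hypothesis is restrictive: it is never satisfied by a function which is meromorphic on $X_1$. We know of no earlier treatment of the general case, or of domains other than discs.

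\subsection{Main Results}
Our first theorem is that Conjecture~\ref{conj:BGW} holds over $K$, with no growth condition and in every characteristic.
\begin{thm}\label{thm:BGW}
Let $R\geq0$ and let $f$ be meromorphic on $\Omega_R$. Then there is a subsequence of $(\pi_n)$ which converges to $f$ uniformly away from the poles on $X_r$, for every $r>R$.
\end{thm}

For holomorphic functions more is true: Pad\'e approximants solve the problem of best rational approximation. Write $\|\cdot\|_X$ for the supremum norm on $X$, which is infinite for a function with a pole in $X$.
\begin{thm}\label{thm:best}
Let $f$ be holomorphic on $X_r$. Then for every $n\geq0$,
\[
\inf\left\{\|f-S\|_{X_r} : S\in K(z),\ \deg S\leq n\right\}=\min_{0\leq k\leq n}\|f-\pi_k\|_{X_r}.
\]
\end{thm}

We turn to general domains. A \emph{patch} is a subset of $\PP$ obtained from finitely many open or closed discs by taking unions, intersections and complements. In particular, every affinoid is a patch. Let $N(X)$ be the least $N$ with the following property: for every $f$ meromorphic on $X$, one can write $X$ as a union of $N$ patches, on each of which some subsequence of $(\pi_n)$ converges to $f$ uniformly away from the poles. With $X$ as in \eqref{eq:affinoid}, let $\nu(X)$ be the largest number of pairwise disjoint discs among $D_1^+,\ldots,D_h^+$.
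\begin{thm}\label{thm:patch}
Every connected affinoid $X$ containing $\infty$ satisfies $N(X)=\nu(X)$.
\end{thm}
Thus the patchwork conjecture holds over $K$ on every connected affinoid. In contrast with the complex case, $f(x)$ is the limit of a subsequence of $(\pi_n(x))$ at every point $x\in X$ which is not a pole, however far it is from the disc of convergence. A single subsequence suffices for all $f$ exactly when $\nu(X)=1$, that is, when the discs $D_i^+$ are totally ordered by inclusion. We call such an affinoid \emph{nested}.

\begin{remark}
Theorem~\ref{thm:best} is a counterpart of the theorem of Adamyan, Arov and Krein \cite{AAK}, which describes best meromorphic approximants in terms of Hankel operators. Two further ideas are borrowed from complex analysis. In Section~\ref{subsec:mainProp} we correct an approximate solution by a contraction, as in the small norm step of the Riemann--Hilbert method (see \cite{D}). In Section~\ref{subsec:poles} we expand a Hankel determinant according to the number of points in each hole, as is done for matrix models with several cuts in \cite{BDE}. No results from these works are used.
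\end{remark}

\section{Norms and principal parts}\label{sec:prelim}
We collect here the facts about discs that we need. The standard ones may be found in \cite[Chapter 2]{FP} or \cite{E}.

\subsection{The Gauss norm of a disc}
Let $D=D(a,r)$. The formula
\[
\Big|\sum_k H_k(z-a)^k\Big|_D=\max_k|H_k|r^k
\]
defines a multiplicative norm on $K[z]$, which extends to a non-archimedean absolute value on $K(z)$. It depends continuously on $r$, and
\begin{equation}\label{eq:linear}
|z-b|_D=\max(r,|a-b|).
\end{equation}
The same formula computes $|g|_D$ from the Laurent expansion of $g\in K(z)$ on an annulus containing the circle $|z-a|=r$. If $g$ has no poles in $D$, then $|g|_D=\sup_{x\in D}|g(x)|$.

Choose $\varpi\in K$ with $|\varpi|=r$, and put $y=(z-a)/\varpi$. The residue of $y$ identifies the set of residue classes of $D^+$ with $\widetilde K$. A polynomial $H$ with $|H|_D=1$ has a non-zero reduction in $\widetilde K[y]$, whose roots are the residue classes containing a zero of $H$.

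\subsection{Principal parts}
Let $\calh(D)$ be the space of series
\[
g=\sum_{k\geq1}g_k(z-a)^{-k},\qquad |g_k|r^{-k}\to0,
\]
with the norm $|g|_D=\max_k|g_k|r^{-k}=\sup_{x\notin D}|g(x)|$. The rational functions in $\calh(D)$ are those which vanish at $\infty$ and have all their poles in $D$. They are dense, and on them the two definitions of $|\cdot|_D$ agree. For $g\in K(z)$, let $[g]_D\in\calh(D)$ be the sum of the principal parts of $g$ at its poles in $D$.

\begin{lemma}\label{lem:principal}
Let $g\in K(z)$, let $x\notin D$, and let $D'$ be an open disc disjoint from $D$. Then each of
\[
\big|[g]_D\big|_D,\qquad\big|[g]_D(x)\big|,\qquad\big|[g]_D\big|_{D'}
\]
is at most $|g|_D$.
\end{lemma}
\begin{proof}
For some $r_0<r$, the function $g$ has no poles in $r_0<|z-a|<r$. The negative part of its Laurent expansion $\sum_k b_k(z-a)^k$ on this annulus is $[g]_D$. For $r_0<\rho<r$ we have $|b_k|\rho^k\leq|g|_{D(a,\rho)}$, and letting $\rho\to r$ gives the first bound. The second follows from the first. The third follows from the second, because $[g]_D$ has no poles in $D'$.
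\end{proof}

\subsection{Decomposition of holomorphic functions}
We shall use Krasner's form of the Mittag-Leffler theorem (see \cite[Section 2.2]{FP}):
\begin{thm}\label{thm:ML}
A function $f$ is holomorphic on the affinoid \eqref{eq:affinoid} if and only if it can be written as
\[
f=f(\infty)+f_1+\cdots+f_h,\qquad f_i\in\calh(D_i).
\]
The decomposition is unique.
\end{thm}
When the holes are numbered, we abbreviate $|\cdot|_{D_i}$ and $[\cdot]_{D_i}$ to $|\cdot|_i$ and $[\cdot]_i$.

\section{The Nested Case}\label{sec:nested}
Here we prove Theorems~\ref{thm:BGW} and~\ref{thm:best}, together with the case $\nu(X)=1$ of Theorem~\ref{thm:patch}. We first approximate each $f_i$ by a rational function of the least possible degree. We then show that, if the accuracies are suitably balanced, a small perturbation of the sum of these functions is a Pad\'e approximant of $f$.

\subsection{Approximants of Least Degree}
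Let $S\in\calh(D)$ be rational, and write $S=P/Q$ in lowest terms with $Q$ monic. Let $T$ be the polynomial determined by
\[
PT\equiv1\pmod Q,\qquad\deg T<\deg Q.
\]
For $S=0$ this means $Q=1$ and $T=0$. Given $g\in\calh(D)$ and $\eps>0$, we say that $S$ is \emph{$\eps$-adapted} to $g$ if
\[
|g-S|_D\leq\eps\qquad\text{and}\qquad\eps\,|QT|_D<1.
\]

\begin{lemma}\label{lem:adapted}
Let $g\in\calh(D)$ and $\eps>0$. Among the rational functions $S\in\calh(D)$ with $|g-S|_D\leq\eps$, any one of least degree is $\eps$-adapted to $g$.
\end{lemma}
\begin{proof}
This is clear if $S=0$. Otherwise $T\neq0$, and $PT-QU=1$ for some polynomial $U$. Hence
\[
S-\frac UT=\frac1{QT}.
\]
Suppose that $\eps|QT|_D\geq1$. Since $[S]_D=S$, Lemma~\ref{lem:principal} gives $\big|S-[U/T]_D\big|_D\leq\eps$, and therefore $\big|g-[U/T]_D\big|_D\leq\eps$. But the degree of $[U/T]_D$ is at most $\deg T<\deg S$, contrary to the choice of $S$.
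\end{proof}

\subsection{Main Proposition}\label{subsec:mainProp}
The next proposition applies to any connected affinoid.
\begin{prop}\label{prop:main}
Let $f=f(\infty)+f_1+\cdots+f_h$ be holomorphic on the affinoid \eqref{eq:affinoid}. For each $i$, let $S_i=P_i/Q_i\in\calh(D_i)$ be $\eps_i$-adapted to $f_i$. Put $Q=Q_1\cdots Q_h$ and $n=\deg Q$. Assume that there is a number $\eta$ such that
\begin{equation}\label{eq:balance}
\eps_i\,|Q|_i^2=\eta\qquad\text{for all }1\leq i\leq h.
\end{equation}
Then $\pi_n$ has no poles in $X$, and for every finite $x\in X$,
\begin{equation}\label{eq:error}
|f(x)-\pi_n(x)|\leq\frac{\eta}{|Q(x)|^2}.
\end{equation}
\end{prop}
\begin{proof}
If we truncate each series $f_i$ after $\ell$ terms, with $\ell$ large, then neither $\pi_n$ nor the hypotheses are affected. Moreover, \eqref{eq:error} passes to the limit as $\ell\to\infty$. So we may assume that all the $f_i$ are rational.

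Let $T_i$ be the polynomial associated with $S_i$, and put
\[
g_i=Q^2(f_i-S_i),\qquad\theta_i=\frac{Q_iT_i}{Q^2}.
\]
By \eqref{eq:balance} and adaptedness,
\[
|g_i|_i\leq\eta,\qquad\kappa:=\eta\max_i|\theta_i|_i<1.
\]
For $v\in K(z)$ define $\|v\|=\max_i|v|_i$ and
\[
E(v)=\sum_{j=1}^h[vg_j]_j,\qquad
\Psi(v)=\sum_{i=1}^h\big[\theta_i\cdot\big(E(v)-vg_i\big)\big]_i.
\]
Both maps are linear, and Lemma~\ref{lem:principal} gives
\begin{equation}\label{eq:contraction}
\|E(v)\|\leq\eta\|v\|,\qquad\|\Psi(v)\|\leq\kappa\|v\|.
\end{equation}
Let $\mathcal U$ be the space of fractions $H/Q$ with $H\in K[z]$ and $\deg H<n$.

\medskip
\noindent\textit{Claim 1:} There is $u\in\mathcal U$ with $u=\Psi(1+u)$ and $\|u\|<1$.

The function $E(v)-vg_i$ has no poles in $D_i$, and neither does $Q_i\theta_i$. Hence the denominator of the $i$-th term of $\Psi(v)$ divides $Q_i$, so $\Psi$ takes values in $\mathcal U$. By \eqref{eq:contraction}, the map $u\mapsto u-\Psi(u)$ is injective on $\mathcal U$. As $\mathcal U$ has finite dimension, this map is onto, and we can solve $u-\Psi(u)=\Psi(1)$. The solution satisfies $\|u\|\leq\kappa\max(1,\|u\|)$, so $\|u\|\leq\kappa$.

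\medskip
Put $E=E(1+u)$ and $Q^*=(1+u)Q$. Then $Q^*$ is a monic polynomial of degree $n$.

\medskip
\noindent\textit{Claim 2:} The rational function $P^*=Q^*f-E/Q$ is a polynomial.

Its finite poles all lie in the holes. Fix $i$, and write $\equiv$ for congruence modulo the rational functions without poles in $D_i$. Put $H_i=E-(1+u)g_i$, so that $H_i\equiv0$. By Claim~1 we have $u\equiv\theta_iH_i$. Also $f\equiv S_i+g_i/Q^2$, and $Q^*$ and $QS_i$ are polynomials. Therefore
\[
P^*\equiv uQS_i+\frac{(1+u)g_i-E}{Q}
\equiv\theta_iH_iQS_i-\frac{H_i}Q
=\frac{P_iT_i-1}{Q}\,H_i\equiv0,
\]
where the last step holds because $Q_i$ divides $P_iT_i-1$.

\medskip
Since $E$ vanishes at $\infty$, we have $Q^*f-P^*=E/Q=O(z^{-n-1})$. Thus $\pi_n=P^*/Q^*$, and
\[
f-\pi_n=\frac{E}{(1+u)Q^2}.
\]
Finally, $u=\sum_i[u]_i$, so Lemma~\ref{lem:principal} gives $|u(x)|<1$ and $|E(x)|\leq\eta$ for all $x\in X$. This proves the proposition.
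\end{proof}

\subsection{Results for Nested Affinoids}
With a single hole, condition \eqref{eq:balance} is automatic.

\begin{proof}[Proof of Theorem~\ref{thm:best}]
The left hand side is at most the right hand side, since $\deg\pi_k\leq k$. Let $\eps$ be larger than the left hand side, and choose $S$ of degree at most $n$ with $\|f-S\|_{X_r}\leq\eps$. Put $D=D(0,r)$. Then $S-S(\infty)\in\calh(D)$ is within $\eps$ of $f-f(\infty)$. By Lemma~\ref{lem:adapted}, some $P/Q$ of degree $k\leq n$ is $\eps$-adapted to $f-f(\infty)$. Apply Proposition~\ref{prop:main} with $\eta=\eps r^{2k}$. For $x\in X_r$ it gives
\[
|f(x)-\pi_k(x)|\leq\eps\left(\frac r{|x|}\right)^{2k}\leq\eps.
\]
So the right hand side is at most $\eps$.
\end{proof}

With several holes, \eqref{eq:balance} looks circular, because $Q$ depends on the numbers $\eps_i$. For a nested affinoid it can be solved one hole at a time, starting with the smallest.

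\begin{prop}\label{prop:nested}
Let $f$ be meromorphic on a nested affinoid $X$. Then for every $\delta\in|K^\times|$,
\[
\inf_n\|f-\pi_n\|_{X(\delta)}=0.
\]
\end{prop}
\begin{proof}
Number the holes so that $r_1\leq\cdots\leq r_h$. After decreasing $\delta$, we may assume that the discs $D_{h+1},\ldots,D_{h'}$ of radius $\delta$ about the poles of $f$ are disjoint from each other and from the holes of $X$. Then $f$ is holomorphic on the affinoid $X(\delta)$, whose holes are $D_1,\ldots,D_{h'}$. For $i>h$ the component $f_i$ is rational, and we take $S_i=P_i/Q_i=f_i$. Put $Q_0=\prod_{i>h}Q_i$.

Fix $\eps>0$. For $i=1,\ldots,h$ in turn, set
\[
\eps_i=\frac{\eps}{|Q_0|_i^2}\prod_{j=1}^{i-1}\left(\frac{r_j}{r_i}\right)^{2n_j},
\]
choose $S_i=P_i/Q_i$ which is $\eps_i$-adapted to $f_i$ by Lemma~\ref{lem:adapted}, and let $n_i=\deg Q_i$. Put
\[
Q=Q_0Q_1\cdots Q_h,\qquad\eta=\eps\prod_{j=1}^hr_j^{2n_j}.
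\]
For distinct $i,j\leq h$, the discs $D_i,D_j$ are disjoint while $D_i^+,D_j^+$ meet, so $|a_i-a_j|=\max(r_i,r_j)$. By \eqref{eq:linear} we get $|Q_j|_i=\max(r_i,r_j)^{n_j}$ for all $1\leq i,j\leq h$. This gives \eqref{eq:balance} for $i\leq h$.

For $i>h$, define $\eps_i$ by \eqref{eq:balance}. Since $|Q_j(x)|\geq r_j^{n_j}$ for $x\notin D_j$, we have
\begin{equation}\label{eq:Qbound}
\eta\,|Q_0(x)|^2\leq\eps\,|Q(x)|^2\qquad\text{for all finite }x\in X.
\end{equation}
Taking the supremum over $D_i$ shows that $\eps_i\leq\eps/|Q_0|_i^2$ for $i>h$. For these $i$ the function $S_i$ does not depend on $\eps$, so it is $\eps_i$-adapted to $f_i$ as soon as $\eps$ is small enough. Proposition~\ref{prop:main} and \eqref{eq:Qbound} then give, with $n=\deg Q$,
\[
\|f-\pi_n\|_{X(\delta)}\leq\eps\,\delta^{-2\deg Q_0}.
\]
Now let $\eps\to0$.
\end{proof}

\begin{thm}\label{thm:nested}
If $f$ is meromorphic on a nested affinoid $X$, then a subsequence of $(\pi_n)$ converges to $f$ uniformly away from the poles on $X$.
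\end{thm}
\begin{proof}
If $f$ is rational, then $\pi_n=f$ for all large $n$. Otherwise take $\delta_k\to0$, and choose $n_k$ with $\|f-\pi_{n_k}\|_{X(\delta_k)}\leq1/k$. No value of $n_k$ occurs infinitely often, as $f$ is not rational. Any increasing subsequence of $(n_k)$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BGW}]
Let $\rho_k\in|K^\times|$ decrease to $R$, and repeat the last proof with $X_{\rho_k}(\delta_k)$ in place of $X(\delta_k)$. For fixed $r>R$ and $\delta$, these sets contain $X_r(\delta)$ when $k$ is large.
\end{proof}

\section{The General Case}\label{sec:general}
It remains to prove Theorem~\ref{thm:patch}. Fix $X$ as in \eqref{eq:affinoid} and put $\nu=\nu(X)$. This is also the number of distinct minimal discs among $D_1^+,\ldots,D_h^+$. Number the holes so that these minimal discs are $D_1^+,\ldots,D_\nu^+$.

A hole which meets $D_s^+$ has radius at most $r_s$, since otherwise it would properly contain $D_s$. Hence $X$ contains all but finitely many residue classes of $D_s^+$.

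\subsection{Covering by Nested Affinoids}
\begin{lemma}\label{lem:cover}
$X$ is a union of $\nu$ nested affinoids containing $\infty$.
\end{lemma}
\begin{proof}
For $1\leq s\leq\nu$ choose $x_s\in D_s^+\cap X$, and put
\[
Y_s=\PP\setminus\bigcup_{i=1}^hD\big(a_i,|a_i-x_s|\big).
\]
Since $|a_i-x_s|\geq r_i$, we have $Y_s\subseteq X$. The removed discs are maximal among the open discs which omit $x_s$, so any two are equal or disjoint. Their closed discs all contain $x_s$, so $Y_s$ is nested.

Given a finite $x\in X$, choose $s$ for which $|x-x_s|$ is least. Suppose that $x\notin Y_s$. Then $|x-a_i|<|a_i-x_s|=|x-x_s|$ for some $i$. Choose $t\leq\nu$ with $D_t^+\subseteq D_i^+$. Then $|x_t-a_i|\leq r_i\leq|x-a_i|$, and so $|x-x_t|\leq|x-a_i|<|x-x_s|$, a contradiction.
\end{proof}

For the opposite inequality we assume $\nu\geq2$. We shall construct a function whose approximants have spurious poles in at least $\nu-1$ of the discs $D_1^+,\ldots,D_\nu^+$.

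\subsection{A Hankel Matrix with Block Diagonal Reduction}\label{subsec:blocks}
Let $0=N_0<N_1<\cdots$ be integers with $N_{m+1}\geq2N_m$, and put $L_m=N_{m+1}-N_m$. The integers $N_m\leq i<N_{m+1}$ form the \emph{$m$-th block}. Let $c_m\in K$ be such that the numbers $\gamma_m=|c_m|$ satisfy
\begin{equation}\label{eq:gamma}
1<\gamma_0<2,\qquad\frac1{m+1}<\gamma_m<\frac1{\sqrt{m(m+2)}}\quad(m\geq1).
\end{equation}
Then $\gamma_m$ decreases strictly to $0$, and $\gamma_m^2<\gamma_{m-1}\gamma_{m+1}$.

For a vector $(w_0,\ldots,w_{L-1})\in\widetilde K^L$, put $w_l=0$ for $l\geq L$, and define
\[
q_j(y)=\det\begin{pmatrix}
w_0&w_1&\cdots&w_j\\
\vdots&\vdots&&\vdots\\
w_{j-1}&w_j&\cdots&w_{2j-1}\\
1&y&\cdots&y^j
\end{pmatrix}.
\]
\begin{lemma}\label{lem:generic}
Let $L\geq1$ and let $F\subseteq\widetilde K$ be finite. There is a vector in $\widetilde K^L$ such that $\det(w_{a+b})_{0\leq a,b<j}\neq0$ for $1\leq j\leq L$, and such that $q_j$ has no roots in $F$ for $1\leq j<L$.
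\end{lemma}
\begin{proof}
The determinant is a non-zero polynomial in $w_0,\ldots,w_{L-1}$, as one sees by taking $w_{j-1}=1$ and all other entries $0$. So is $q_j(0)$ for $j<L$, by taking $w_j=1$ and all other entries $0$. As $\widetilde K$ is infinite, there is a vector at which none of these polynomials vanishes. Replacing $w_l$ by $\xi^lw_l$, with $\xi\neq0$, preserves this property and multiplies the roots of each $q_j$ by $\xi$. The roots are non-zero, so all but finitely many $\xi$ move them out of $F$.
\end{proof}

Apply the lemma with $L=L_0,L_1,\ldots$ in turn, taking for $F$ the set of all roots obtained so far. This gives polynomials $q_{m,j}$ of degree $j$, for $1\leq j<L_m$, such that
\begin{equation}\label{eq:disjoint}
q_{m,j}\text{ and }q_{m',j'}\text{ have no common root when }m\neq m'.
\end{equation}
Lift the entries of the $m$-th vector to elements $\omega_{m,l}\in K$ with $|\omega_{m,l}|\leq1$. Define a sequence $(\sigma_i)_{i\geq0}$ by
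\[
\sigma_{2N_m+l}=c_m\omega_{m,l}\qquad(m\geq0,\ 0\leq l<L_m),
\]
and $\sigma_i=0$ for all other $i$. Note that $\sigma_i\to0$. Fix a square root of each $c_m$, and put $\lambda_i=\sqrt{c_m}$ for $i$ in the $m$-th block. Since $m\leq N_m$, we get from \eqref{eq:gamma} that
\begin{equation}\label{eq:lambda}
\frac1{i+1}\leq|\lambda_i|^2\leq2.
\end{equation}

\begin{lemma}\label{lem:blocks}
The entries of the matrix $\left(\sigma_{i+j}/(\lambda_i\lambda_j)\right)_{i,j\geq0}$ have absolute value at most $1$. Its reduction is block diagonal, and the $m$-th diagonal block is the Hankel matrix $(w_{a+b})_{0\leq a,b<L_m}$ of the $m$-th vector.
\end{lemma}
\begin{proof}
For $i,j$ in the same block this holds by definition. Suppose that $i<j$ lie in different blocks and $\sigma_{i+j}\neq0$. Then $2N_m\leq i+j<N_m+N_{m+1}$ for some $m$, and $|\sigma_{i+j}|\leq\gamma_m$. It follows that $N_m<j<N_{m+2}$, so $j$ lies in block $m$ or $m+1$. In either case $i<N_m$. Therefore $|\lambda_i\lambda_j|\geq\sqrt{\gamma_{m-1}\gamma_{m+1}}>\gamma_m$.
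\end{proof}

\subsection{Construction of the Function}\label{subsec:construction}
In the rest of the paper the indices $s,t$ run from $1$ to $\nu$. Put $d_{ss}=r_s$, and $d_{st}=|a_s-a_t|$ for $s\neq t$. As the closed discs are disjoint, $d_{st}>d_{ss}$ for $s\neq t$. On the simplex of probability vectors $\alpha=(\alpha_1,\ldots,\alpha_\nu)$, consider
\[
\mathcal E(\alpha)=\sum_{s,t}\alpha_s\alpha_t\log d_{st}.
\]
\begin{lemma}\label{lem:energy}
There is an integer $B\geq2$ such that every maximum point of $\mathcal E$ has all its coordinates larger than $1/B$.
\end{lemma}
\begin{proof}
The set of maximum points is compact, so it suffices to show that none of them has a zero coordinate. Suppose that $\alpha_s=0$, and choose $s'$ in the support of $\alpha$ with $d_{ss'}$ least. For every $t$ in the support we have $d_{s't}\leq\max(d_{ss'},d_{st})=d_{st}$, with strict inequality for $t=s'$. So the derivative of $\mathcal E$ in the direction which moves mass from $s'$ to $s$ is
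\[
2\sum_t\alpha_t\left(\log d_{st}-\log d_{s't}\right)>0.\qedhere
\]
\end{proof}

For each $s$ we carry out the construction of Section~\ref{subsec:blocks} with
\[
N_{s,0}=0,\qquad N_{s,m}=B^{\nu m+s}\quad(m\geq1),
\]
adding the index $s$ to all the notation. We impose one more condition on the numbers $\gamma_{s,m}$. List the pairs $(s,m)$ in a sequence, and choose each $\gamma_{s,m}$ so that
\begin{equation}\label{eq:independent}
\gamma_{s,m}^{\,b}\notin\Gamma\qquad\text{for }1\leq b\leq L_{s,m},
\end{equation}
where $\Gamma$ is the group generated by all the $d_{tt'}$ and by the numbers already chosen. To see that this is possible, note that the $\gamma\in|K^\times|$ with $\gamma^{L_{s,m}!}\in\Gamma$ form a finitely generated group. On the other hand, the elements of $|K^\times|$ in the interval prescribed by \eqref{eq:gamma} generate $|K^\times|$, which is divisible and hence not finitely generated.

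Choose $\varpi_s$ with $|\varpi_s|=r_s$, put $y_s=(z-a_s)/\varpi_s$, and define
\begin{equation}\label{eq:f}
f=\sum_{s=1}^\nu\frac1{\varpi_s}\sum_{i\geq0}\sigma_{s,i}\,y_s^{-i-1}.
\end{equation}
By Theorem~\ref{thm:ML}, $f$ is holomorphic on $X$.

For a vector $\bk=(k_1,\ldots,k_\nu)$ of non-negative integers, put
\[
v(\bk)=\prod_sr_s^{\binom{k_s}2}\prod_{s<t}d_{st}^{\,k_sk_t},\qquad
\Lambda(\bk)=\prod_s\prod_{i<k_s}|\lambda_{s,i}|^2,
\]
and, with $\be_s$ the $s$-th unit vector,
\[
W_0(\bk)=v(\bk)^2\Lambda(\bk),\qquad W_s(\bk)=v(\bk)\,v(\bk+\be_s)\,\Lambda(\bk).
\]
\begin{lemma}\label{lem:max}
Each of $W_0,\ldots,W_\nu$ is injective. If $n$ is large, then the vector which maximizes $W_s$ subject to $k_1+\cdots+k_\nu=n$ has all its coordinates in $(n/B,n]$.
\end{lemma}
\begin{proof}
The ratio of the values at two distinct vectors is a product of integer powers of the $d_{tt'}$ and of finitely many factors $\gamma_{t,m}^{\,b}$ with $|b|\leq L_{t,m}$, where not all the $b$ are zero. By \eqref{eq:independent}, applied to the last factor with $b\neq0$, the ratio is not $1$.

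By \eqref{eq:lambda} we have $\log W_s(\bk)=n^2\mathcal E(\bk/n)+O(n\log n)$, uniformly in $\bk$. So for the maximizing vectors, every limit point of $\bk/n$ is a maximum point of $\mathcal E$. Now apply Lemma~\ref{lem:energy}.
\end{proof}

\subsection{Locating the Poles}\label{subsec:poles}
Let $V$ be the matrix whose rows are indexed by the pairs $(s,i)$, $i\geq0$, in lexicographic order, and whose entry in row $(s,i)$ and column $j\geq0$ is the coefficient of $y_s^i$ in $z^j$. Each column has finitely many non-zero entries. For a finite set $I$ of rows, let $V_I$ be the minor formed by these rows and the first $|I|$ columns. We say that $I$ has \emph{type} $\bk$ if it contains $k_s$ pairs with first entry $s$, for each $s$. It is \emph{initial} if it equals $\{(s,i) : i<k_s\}$.

\begin{lemma}\label{lem:vandermonde}
If $I$ has type $\bk$, then $|V_I|\leq v(\bk)$, with equality if and only if $I$ is initial.
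\end{lemma}
\begin{proof}
Take an indeterminate $Y_{s,i}$ for each $(s,i)\in I$. By multilinearity, $V_I$ is the coefficient of $\prod Y_{s,i}^{\,i}$ in the Vandermonde determinant of the points $a_s+\varpi_sY_{s,i}$. For $s\neq t$ we have $\max(r_s,r_t)<|a_s-a_t|$. Hence this determinant is a constant of absolute value $v(\bk)$ times a polynomial with integral coefficients, whose reduction is $\prod_s\prod_{i<i'}(Y_{s,i'}-Y_{s,i})$. The monomial $\prod Y_{s,i}^{\,i}$ occurs in this product exactly when $I$ is initial.
\end{proof}

\begin{prop}\label{prop:poles}
Let $f$ be given by \eqref{eq:f}. Fix $n\geq1$ and $s$, and let $\bk$ maximize $W_s$ subject to $k_1+\cdots+k_\nu=n$. Write $k_s=N_{s,m}+j$ with $0\leq j<L_{s,m}$. If $j\geq1$, then $\pi_n$ has a pole in each residue class of $D_s^+$ which is a root of $q_{s,m,j}$.
\end{prop}
\begin{proof}
For a polynomial $H$, let $\mu(H)$ be the coefficient of $z^{-1}$ in $Hf$. Condition \eqref{eq:pade} says that $\mu(z^iQ)=0$ for $0\leq i<n$. These equations are satisfied by
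\[
Q=\det\begin{pmatrix}
\mu(1)&\mu(z)&\cdots&\mu(z^n)\\
\vdots&\vdots&&\vdots\\
\mu(z^{n-1})&\mu(z^n)&\cdots&\mu(z^{2n-1})\\
1&z&\cdots&z^n
\end{pmatrix}.
\]
Let $M$ be the direct sum of the $\nu$ Hankel matrices $(\sigma_{t,a+b})_{a,b\geq0}$. By \eqref{eq:f}, the matrix $(\mu(z^{a+b}))_{a,b\geq0}$ equals $V^{\mathrm T}MV$. Let $A$ be the direct sum of the corresponding normalized matrices of Lemma~\ref{lem:blocks}. The minor of $M$ with rows $I$ and columns $J$ is $\lambda_I\lambda_JA_{I,J}$, where $\lambda_I=\prod_{(t,i)\in I}\lambda_{t,i}$ and $A_{I,J}$ is the same minor of $A$.

We have $|A_{I,J}|\leq1$, and $A_{I,J}=0$ unless $I$ and $J$ have the same type. By Lemmas~\ref{lem:generic} and~\ref{lem:blocks}, $|A_{I,I}|=1$ when $I$ is initial. Also, $|\lambda_{t,i}|$ is non-increasing in $i$. So if $I$ has type $\bk'$, then $|\lambda_I|^2\leq\Lambda(\bk')$, with equality when $I$ is initial.

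\medskip
\noindent\textit{Claim 1:} $Q$ has degree $n$, and each of its zeros is a pole of $\pi_n$.

By the Cauchy--Binet formula, the coefficient of $z^n$ in $Q$ is
\[
\det\left(\mu(z^{a+b})\right)_{0\leq a,b<n}=\sum_{|I|=|J|=n}V_I\,\lambda_I\lambda_JA_{I,J}\,V_J.
\]
By Lemma~\ref{lem:vandermonde}, a term of type $\bk'$ has absolute value at most $W_0(\bk')$, with equality exactly when $I=J$ is initial. As $W_0$ is injective, one term is larger than all the others, and the determinant is not zero. If $Q$ and the corresponding $P$ had a common zero $x$, then $Q/(z-x)$ would be a solution of \eqref{eq:pade} of degree less than $n$. This would make the determinant vanish.

\medskip
\noindent\textit{Claim 2:} A constant multiple of $Q$ reduces on $D_s^+$ to $y_s^{N_{s,m}}q_{s,m,j}(y_s)$.

To obtain the coefficient of $y_s^l$ in $Q$, replace the last row of the determinant by the first $n+1$ entries of row $(s,l)$ of $V$. By the Cauchy--Binet formula, this coefficient is
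\begin{equation}\label{eq:coefficient}
\sum_{\substack{|I|=|J|=n\\(s,l)\notin J}}(-1)^{e(J,l)}\,V_I\,\lambda_I\lambda_JA_{I,J}\,V_{J\cup\{(s,l)\}},
\end{equation}
where $e(J,l)$ is the number of elements of $J$ which come after $(s,l)$. A term of type $\bk'$ has absolute value at most $W_s(\bk')$. By Lemmas~\ref{lem:max} and~\ref{lem:vandermonde}, a term can reach $W_s(\bk)$ only if it has type $\bk$ and both $I$ and $J\cup\{(s,l)\}$ are initial. In that case $l\leq k_s$ and
\[
J=\big(I\cup\{(s,k_s)\}\big)\setminus\{(s,l)\},\qquad
\lambda_J=\lambda_I\frac{\lambda_{s,k_s}}{\lambda_{s,l}}.
\]
If $l<N_{s,m}$, then $|\lambda_J|<|\lambda_I|$. So \eqref{eq:coefficient} has absolute value less than $W_s(\bk)$ unless $l=N_{s,m}+b$ with $0\leq b\leq j$.

For such $l$ we have $\lambda_J=\lambda_I$, and the term in question equals $(-1)^{j-b}CA_{I,J}$, where $C$ does not depend on $b$ and $|C|=W_s(\bk)$. By Lemma~\ref{lem:blocks}, the reduction of $A_{I,J}$ is a product over blocks. The $m$-th block of the disc $D_s$ contributes the minor which is complementary to the entry $y^b$ in the determinant defining $q_{s,m,j}$. The other blocks contribute leading principal minors, which are non-zero and do not depend on $b$. Hence $Q/C$ reduces to a non-zero multiple of $y_s^{N_{s,m}}q_{s,m,j}(y_s)$.

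\medskip
The two claims together prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Lemma~\ref{lem:cover} and Theorem~\ref{thm:nested} give $N(X)\leq\nu$. For the reverse inequality assume $\nu\geq2$, take $f$ as in \eqref{eq:f}, and suppose that $X$ is a union of fewer than $\nu$ patches.

Any disc either contains $D_s^+$ or meets at most one of its residue classes. So any patch either contains all but finitely many residue classes of $D_s^+$, or meets only finitely many. For each $s$, the first alternative holds for at least one of our patches, because it holds for $X$. Therefore it holds for one patch $Z$ and two distinct indices $s_1,s_2$.

Let $n$ be large. The interval $(n/B,n]$ contains exactly one power of $B$. Choose $s\in\{s_1,s_2\}$ which is not congruent modulo $\nu$ to its exponent. Then none of the numbers $N_{s,m}$ lies in this interval. By Lemma~\ref{lem:max}, we have $j\geq1$ in Proposition~\ref{prop:poles}, and the index $m$ there tends to infinity with $n$. By \eqref{eq:disjoint}, for large $m$ the roots of $q_{s,m,j}$ avoid the finitely many residue classes of $D_s^+$ which are not contained in $Z$.

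Thus $\pi_n$ has a pole in $Z$ for every large $n$. Since $f$ is holomorphic on $X$, no subsequence converges to $f$ uniformly on $Z$. Hence $N(X)\geq\nu$.
\end{proof}

\end{document}
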